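# On the cost of nonnegative unbiased estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $f$-factory turns independent unbiased estimators of $\lambda$ into a nonnegative unbiased estimator of $f(\lambda)$, as pseudo-marginal algorithms require. We determine which moments its running time can have when the inputs are nonnegative and unbounded. Suppose that the first $\kappa\ge1$ derivatives of $f$ are nonnegative and the next one is not. Under a mild nondegeneracy condition, square integrable inputs can be turned into a square integrable output, in a time with a finite $p$th moment, if and only if $p\le 2\kappa$. Jacob and Thiery conjectured that only power series with nonnegative coefficients have factories. Their conjecture fails as stated, but we prove it under any size-biased moment bound on the running time, however weak. We also prove it for inputs that need not be identically distributed. Our construction further gives nonnegative unbiased estimators with the same asymptotic variance and cost as the plug-in estimator. An explicit version applies to tempered likelihoods and Jeffreys priors.

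## 1. Introduction

### 1.1. Exact inference at a finite cost

A Metropolis–Hastings algorithm keeps its target when density evaluations are replaced by nonnegative unbiased estimates [Beaumont (2003), Andrieu and Roberts (2009)]. Often the density has the form $f(\lambda)$, and only $\lambda$ can be estimated without bias. Jacob and Thiery (2015) call an algorithm that bridges this gap an *$f$-factory*. They show that no nonconstant $f$ has one when the inputs are arbitrary real variables, and they settle the existence question for inputs in a known bounded interval.

The remaining case, a half-line, is that of importance sampling and particle filters. There they show that $f$ must be nondecreasing, and they construct factories for the class

$$
\mathcal F=\Big\{f:\ f(x)=\sum_{n\ge0}c_nx^n\text{ for all }x\ge0,\text{ with all }c_n\ge0\Big\}.
$$

They leave two problems: the conjecture that no other function has a factory, and the minimal cost of a factory. Cost decides whether exact inference can be carried out, since an estimator with infinite variance or infinite expected running time is of little use.

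We show that the two problems have a common answer. Each nonnegative derivative of $f$ allows exactly two moments of the running time when the inputs and the output have finite variance, and exactly $r$ moments when they have finite $r$th moments (Theorem 3.2). The class $\mathcal F$ is the limiting case in which all moments are allowed (Theorem 2.2). One nondegenerate positive derivative is already enough for a factory to match the biased plug-in estimator to first order (Theorem 3.3).

Section 1.2 reviews earlier work and Section 1.3 gives two applications. Lower bounds are proved in Section 2 and matching constructions in Section 3. Section 4 discusses their scope.

### 1.2. Debiasing schemes and Bernoulli factories

Signed unbiased estimators of $f(\lambda)$ can be built by the randomization method of McLeish (2011) and Rhee and Glynn (2015). Blanchet and Glynn (2015) and Blanchet, Glynn and Pei (2019) apply it to antithetic differences of plug-in estimators. These differences are nonnegative when $f$ is concave, which already indicates that existence alone cannot single out $\mathcal F$. Their variance bounds require more than two moments of the inputs. Chopin, Crucinio and Singh (2024) truncate a Taylor series at random. With $n$ inputs on average and a suitable expansion point, their signed estimator has variance $O(n^{-1}\log n)$. Vihola (2018) shows that debiasing can be asymptotically as efficient as multilevel Monte Carlo.

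With bounded inputs the problem reduces to the Bernoulli factory of Keane and O'Brien (1994), whose cost is governed by smoothness. Exponential tails correspond to analytic functions [Nacu and Peres (2005)], and polynomial tails to Hölder classes [Holtz, Nazarov and Peres (2011)]. Mendo (2019) treats fractional powers of a coin's bias. With unbounded inputs we find a different obstruction, which applies even to entire functions. The tails of the noise also govern the cost of approximate sampling from stochastic gradients [Chen et al. (2026)].

### 1.3. Applications

Power posteriors and tempering schemes involve $L(\theta)^\beta$ with $0<\beta<1$. In a state space model, a particle filter gives a nonnegative unbiased estimator of the likelihood $L(\theta)$ [Andrieu, Doucet and Holenstein (2010)], typically with no useful upper bound. Raising it to the power $\beta$ introduces a bias. Section 3.1 removes this bias with no tuning parameter. The cost and relative variance are bounded in terms of the relative variance of the filter alone.

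The Jeffreys prior of a model with $d$ parameters is proportional to $\{\det I(\theta)\}^{1/2}$, and the Fisher information $I(\theta)$ is often intractable. If $s_1,\dots,s_d$ are the scores of independent simulated observations, then $\det(s_1,\dots,s_d)^2/d!$ is nonnegative with mean $\det I(\theta)$. Its variance is finite when the scores have four moments. The case $\beta=1/2$ therefore gives a pseudo-marginal algorithm for this prior, using estimates with finite variance and finite expected cost.

## 2. Limits of nonnegative unbiased estimation schemes

### 2.1. Factories and running times

By translation and reflection we may take the half-line to be $[0,\infty)$. An *algorithm* reads inputs $X_1,X_2,\ldots\in[0,\infty)$ in order and may use independent auxiliary randomness. At a stopping time $\tau\ge1$ it returns $Y\ge0$, a measurable function of what it has seen. We set $Y=\infty$ if $\tau=\infty$, and call $\tau$ the *running time*.

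For $r\ge1$, let $\mathcal M_r$ be the set of laws on $[0,\infty)$ with a finite $r$th moment, and $\mathcal M_r(B)$ the subset where this moment is at most $B$. We write $\mathbb E_\pi$, or simply $\mathbb E$, when the inputs are i.i.d. with law $\pi$. Their mean is $\lambda=\lambda(\pi)$.

**Definition 2.1.** Let $f:[0,\infty)\to[0,\infty)$. An *$f$-factory on $\mathcal M_r$* is an algorithm with $\mathbb E_\pi Y=f(\lambda(\pi))$ for all $\pi\in\mathcal M_r$. For $r=1$ this is the notion of Jacob and Thiery (2015), and we simply say *$f$-factory*.

**Definition 2.2.** A function $f:[0,\infty)\to[0,\infty)$ is *smooth* if it is continuous, and infinitely differentiable on $(0,\infty)$. Its *order of monotonicity* is

$$
\kappa(f)=\sup\{k\ge0:\ f^{(j)}\ge0\text{ on }(0,\infty)\text{ for all }j\le k\}.
$$

By Bernstein's theorem on absolutely monotone functions [Widder (1941), Chapter IV], a smooth $f$ has $\kappa(f)=\infty$ if and only if $f\in\mathcal F$.

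### 2.2. Nonexistence of fast $f$-factories

The lower bound concerns the size-biased moments $\mathbb E[Y\varphi(\tau)]$. Up to the factor $f(\lambda)$, this is the mean of $\varphi(\tau)$ for the run that a stationary pseudo-marginal chain currently retains at a given parameter value.

**Theorem 2.1.** *Let $r\ge1$, let $k\ge0$ be an integer, and let $\varphi:\mathbb N\to(0,\infty)$ be nondecreasing with $\varphi(n)/n^{k(r-1)}\to\infty$. Suppose that a smooth $f$ has a factory on $\mathcal M_r$ with $\mathbb E_\pi[Y\varphi(\tau)]<\infty$ for every $\pi\in\mathcal M_r$. Then $f^{(k+1)}\ge0$ on $(0,\infty)$.*

*Proof.* Here is the idea. As in Jacob and Thiery (2015), we shift the mean by $u$ using a rare large input. The contribution of short runs is then almost a polynomial in $u$ with nonnegative coefficients. It lies below $f$, because long runs also return nonnegative values. The moment condition forces it to touch $f$ to order $k$. The next derivative of $f$ therefore cannot be negative.

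*Step 1: a locally uniform bound.* The space $\mathcal M_r$ is complete for the distance $\|\pi-\pi'\|=\int(1+y^r)\,|\pi-\pi'|(dy)$. The function

$$
\Phi(\pi)=\mathbb E_\pi[Y\varphi(\tau)]=\sup_n\mathbb E_\pi\big[(Y\wedge n)\,\varphi(\tau)1_{\tau\le n}\big]
$$

is a supremum of continuous functions, so the sets $\{\Phi\le C\}$ are closed.

Suppose the conclusion fails. Then $\{\pi:\lambda(\pi)>0,\ f^{(k+1)}(\lambda(\pi))<0\}$ is open and nonempty. By Baire's theorem it contains a ball on which $\Phi\le C$ for some $C$. Laws with an atom at zero are dense, so we may assume that the centre $\pi$ of this ball has $w=\pi(\{0\})>0$. Let $\delta$ be its radius and put $x=\lambda(\pi)$.

Choose $\gamma>0$ and $u_0\in(0,1/2]$ with $f^{(k+1)}\le-2\gamma$ on $[x,x+u_0]$. Put $K=2^{k+3}(k+1)!\,f(x+1)$, and fix $c\in(0,1/2]$ with $Kc\le\gamma$.

*Step 2: short runs.* For $n\ge1$ and $u\in[0,1]$, set $M=n/(cw)$ and

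$$
\pi_u=\pi+\frac uM(\delta_M-\delta_0)=(\pi-w\delta_0)+w\Big(1-\frac{cu}n\Big)\delta_0+\frac uM\,\delta_M .
$$

This law belongs to $\mathcal M_r$ and has mean $x+u$. Expanding $\pi_u^{\otimes n}$ gives

$$
P_n(u):=\mathbb E_{\pi_u}[Y1_{\tau\le n}]=\sum_{i+j\le n}a_{ij}\,u^i\Big(1-\frac{cu}n\Big)^j,\qquad a_{ij}\ge0 .
$$

Let $A_n(u)=\sum a_{ij}u^i$. Since $(1-c/n)^n\ge1/2$ and $P_n(1)\le f(x+1)$, we have $A_n(1)\le2f(x+1)$. For complex $|u|\le1$ and $j\le n$, we also have $|(1-cu/n)^j-1|\le e^c-1\le2c$. Hence, on the unit disc,

$$
|P_n-A_n|\le4c\,f(x+1),\qquad |P_n|\le4f(x+1).
$$

The derivatives of $A_n$ are nonnegative on $[0,1]$. Cauchy's estimates on discs of radius $1/2$ now give

$$
-Kc\le P_n^{(k+1)}\le K\quad\text{on }[0,1/2].\tag{2.1}
$$

*Step 3: long runs.* Let

$$
D_n(u)=f(x+u)-P_n(u)=\mathbb E_{\pi_u}[Y1_{\tau>n}]\ge0 .
$$

By (2.1), on $[0,u_0]$ the derivative $D_n^{(k+1)}$ is at most $-\gamma$ and is bounded uniformly in $n$.

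We have $\|\pi_u-\pi\|\le3uM^{r-1}$. Choose $h_n\to0$ such that $3h_nM^{r-1}<\delta$ for large $n$ and $h_n^k\varphi(n)\to\infty$. A small multiple of $n^{1-r}$ works if $r>1$, and $h_n=\varphi(n)^{-1/(k+1)}$ works if $r=1$. Step 1 yields

$$
0\le D_n\le C/\varphi(n)=o(h_n^k)\quad\text{on }[0,h_n].
$$

Let $T_n$ be the Taylor polynomial of $D_n$ of degree $k$ at zero. On $[0,h_n]$ we have $|T_n|\le D_n+O(h_n^{k+1})=o(h_n^k)$. Rescale this interval to $[0,1]$ and use the equivalence of norms on polynomials of degree at most $k$. The coefficient of $u^j$ in $T_n$ is then $o(h_n^{k-j})$, which tends to zero. But Taylor's formula gives

$$
0\le D_n(u_0)\le T_n(u_0)-\frac{\gamma u_0^{k+1}}{(k+1)!},
$$

and the right side is negative for large $n$. This is a contradiction. ∎

### 2.3. Characterizations of the class $\mathcal F$

The next result assumes no regularity of $f$.

**Theorem 2.2.** *For any $f:[0,\infty)\to[0,\infty)$, the following are equivalent.*

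1. *$f\in\mathcal F$.*
2. *There are an $f$-factory and a positive nondecreasing $\varphi\to\infty$ such that $\mathbb E_\pi[Y\varphi(\tau)]$ is bounded on each $\mathcal M_1(B)$.*
3. *There is an $f$-factory on $\mathcal M_2$ such that $\mathbb E_\pi Y^2$ and every moment of $\tau$ are bounded on each $\mathcal M_2(B)$.*
4. *There is an algorithm with $\mathbb EY=f(\lambda)$ whenever the inputs are independent with a common mean $\lambda\ge0$, their laws being otherwise arbitrary.*

*If $f$ is smooth, it suffices in (2) and (3) that the expectations be finite for each $\pi$.*

*Proof.* We use the following closure property. Suppose $f_i$ is the sum on $[0,R_i)$ of a power series with coefficients $c_{i,n}\ge0$, where $R_i\to\infty$, and that $f_i\to f$ pointwise. Then $f\in\mathcal F$. Indeed, for each $R$ and all large $i$, we have $c_{i,n}\le(f(R)+1)R^{-n}$ for every $n$. The coefficients converge along a subsequence, and dominated convergence identifies the limit.

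*(1) implies the others.* Use the product estimator of Jacob and Thiery (2015). Draw $N$ with $\mathbb P(N=n)=2^{-n-1}$ for $n\ge0$, and return

$$
Y=2^{N+1}c_N\,X_1\cdots X_N .\tag{2.2}
$$

This proves (4), and $\tau=N\vee1$ has all moments. Moreover $\mathbb E[Y\tau]=\sum(n\vee1)c_n\lambda^n$, and $\mathbb EY^2\le2f(\sqrt{2B})^2$ on $\mathcal M_2(B)$.

*(2) or (3) implies (1).* Let $f$ be smooth. Under (2), apply Theorem 2.1 with $r=1$ and every $k$. Under (3), the Cauchy–Schwarz inequality gives $\mathbb E[Y\tau^{k+1}]<\infty$, so the theorem applies with $r=2$ and every $k$. In both cases $\kappa(f)=\infty$. Only finiteness for each $\pi$ was used.

Now let $f$ be arbitrary. For inputs supported on $\{0,B\}$, the quantity $\mathbb E[Y1_{\tau\le n}]$ is a polynomial in $\lambda$. By the assumed bounds it converges to $f$ uniformly on $[0,B]$, so $f$ is continuous. Let $\rho$ be an infinitely differentiable density with compact support in $(0,1)$. Draw $y\sim\rho$ once, and add $y$ to every input. This gives a factory with the same properties for the smooth function $f_\rho(x)=\int f(x+y)\rho(y)\,dy$. Hence $f_\rho\in\mathcal F$. Letting $\rho$ concentrate at zero gives $f\in\mathcal F$.

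*(4) implies (1).* Fix $\varepsilon>0$ and put $\varepsilon_n=2^{-n}\varepsilon$. For $0\le\lambda<1/\varepsilon$, let $X_n=1/\varepsilon_n$ with probability $\lambda\varepsilon_n$, and $X_n=0$ otherwise. The set $S=\{n:X_n\ne0\}$ is almost surely finite. The expected output $y_S\ge0$ given $S$ does not depend on $\lambda$, and

$$
\frac{f(\lambda)}{\prod_n(1-\lambda\varepsilon_n)}=\sum_{S\text{ finite}}y_S\prod_{n\in S}\frac{\lambda\varepsilon_n}{1-\lambda\varepsilon_n}.
$$

The right side is a power series in $\lambda$ with nonnegative coefficients. The left side tends to $f(\lambda)$ as $\varepsilon\to0$, so the closure property applies. ∎

## 3. Existence of optimal schemes

The constructions use the truncated means

$$
\lambda_t=\mathbb E[X\wedge t]=\int_0^t\mathbb P(X>s)\,ds ,
$$

which increase continuously to $\lambda$. A few initial inputs select a level $t$, and the remaining inputs are truncated at that level.

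### 3.1. Case where $f(x)=x^\beta$ with $0<\beta<1$

Let $U_1,U_2,\dots$ be independent uniform variables on $(0,1)$. Read $X_1$. If $X_1=0$, return zero and set $G=0$. Otherwise put $T=X_1U_1^{1/\beta}$, and read further inputs until one satisfies $X_i>U_iT$. If this takes $G$ further inputs, return

$$
Y=X_1^\beta\prod_{j=1}^{G-1}\Big(1+\frac{1-\beta}j\Big).\tag{3.1}
$$

**Lemma 3.1.** *Algorithm (3.1) is a factory for $x^\beta$. If $\lambda>0$ and $s=\mathbb EX^2/\lambda^2<\infty$, then*

$$
\mathbb EG\le s+1,\qquad\mathbb EG^2\le8s^2,\qquad\mathbb EY^2\le11\,s^2\lambda^{2\beta}.
$$

*Proof.* The case $\lambda=0$ is clear. Given $X_1>0$ and $T$, the variable $G$ is geometric with parameter $p=\lambda_T/T$. By the binomial series, the product in (3.1) has mean $p^{\beta-1}$. This is inverse binomial sampling [see DeGroot (1959)]. Since $T$ has density $\beta t^{\beta-1}/X_1^\beta$ on $(0,X_1)$,

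$$
\mathbb EY=\int_0^\infty\beta\lambda_t^{\beta-1}\,\mathbb P(X>t)\,dt=\lambda^\beta .
$$

By the Cauchy–Schwarz inequality,

$$
\frac{\lambda_t}t\ge\mathbb E\frac X{X+t}\ge\frac{\lambda^2}{\mathbb E[X(X+t)]}.
$$

Thus $1/p\le s+X_1/\lambda$, which gives $\mathbb EG\le s+1$ and $\mathbb EG^2\le2(s^2+3s)\le8s^2$.

Finally, the product equals $\Gamma(G+1-\beta)/\{\Gamma(G)\Gamma(2-\beta)\}$, which is at most $G^{1-\beta}/\Gamma(2-\beta)$. Hölder's inequality and $\Gamma(2-\beta)>0.88$ give the last bound. ∎

In particular, $x^\beta$ has a factory although it is not in $\mathcal F$. So the moment condition in Theorem 2.2(2) cannot be dropped.

### 3.2. Case where the inputs are truncated

For general $f$ we need a substitute for the geometric variable. A *coin algorithm* is an algorithm whose inputs are independent tosses of a coin with unknown bias $p$. Let $S_N$ be the number of heads in $N$ tosses, and let $\|\cdot\|$ be the supremum norm on $[0,1]$.

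We use two classical facts [DeVore and Lorentz (1993)]. By Jackson's theorem, a function $H\in C^a[0,1]$ is within $C_an^{-a}\|H^{(a)}\|$ of a polynomial of degree at most $n$, for $n\ge a$. By Markov's inequality, $\|R'\|\le2n^2\|R\|$ for every polynomial $R$ of degree at most $n$.

The next lemma is a crude form of the constructions of Nacu and Peres (2005) and Holtz, Nazarov and Peres (2011). We prove it because we need its dependence on $\varepsilon$.

**Lemma 3.2.** *Let $\mathcal H\subset C^\infty[0,1]$ be a family of nonnegative functions with $\sup_{H\in\mathcal H}\|H^{(a)}\|<\infty$ for every $a\ge0$. For $H\in\mathcal H$ and $\varepsilon\in(0,1]$, there is a coin algorithm with mean $H(p)+\varepsilon$ for all $p\in[0,1]$. Its output is at most $C$, and its running time has $L^q$ norm at most $C_q\varepsilon^{-2}$ for every $q\ge1$. The constants depend only on $\mathcal H$ and $q$.*

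*Proof.* The Bernstein operator $B_NR(p)=\mathbb E\,R(S_N/N)$ maps the polynomials of degree at most $n$ to themselves. On that space,

$$
\|B_NR-R\|\le\frac{\|R''\|}{8N}\le\frac{n^4}{2N}\|R\| .
$$

For $N\ge n^4$ it is therefore invertible, and $R^*=B_N^{-1}R$ satisfies

$$
\mathbb E\,R^*(S_N/N)=R(p),\qquad\|R^*-R\|\le n^4\|R\|/N.\tag{3.2}
$$

By Jackson's theorem there are polynomials $Q_n$ of degree at most $n$ with $\|H-Q_n\|\le e_n$. Here $e_n>0$ is decreasing, depends only on $\mathcal H$, and is $O(n^{-a})$ for every $a$. Choose $n_0=O(\varepsilon^{-1/4})$ with $E:=\sum_{n\ge n_0}e_n\le\varepsilon/10$, and write

$$
H+\varepsilon=(Q_{n_0}+\varepsilon-4E)+\sum_{n\ge n_0}(Q_{n+1}-Q_n+4e_n).
$$

The first term is uniformly bounded and at least $\varepsilon/2$. By (3.2) it has a bounded nonnegative unbiased estimator using $O(n_0^4/\varepsilon)=O(\varepsilon^{-2})$ tosses. Applying (3.2) to $Q_{n+1}-Q_n$ shows that the $n$th summand has an unbiased estimator with values in $[0,8e_n]$, using $(n+1)^4$ tosses.

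Always compute the first estimator. Then select at most one index, taking $n\ge n_0$ with probability $e_n$, and add the corresponding estimator divided by $e_n$. The bounds follow because $\sum e_n(n+1)^{4q}<\infty$. ∎

We have no bound on $\lambda$, so one algorithm must cover the whole open interval $0<p<1$. The function may grow arbitrarily fast at its ends.

**Lemma 3.3.** *Let $\mathcal G\subset C^\infty(0,1)$ be a family whose derivatives of each order $a\ge0$ are uniformly bounded on compact sets. Suppose that $G(p)\ge c\{p(1-p)\}^m$ for all $G\in\mathcal G$, where $c>0$ and $m\ge1$ is an integer. Then each $G\in\mathcal G$ has a coin algorithm with mean $G(p)$ on $(0,1)$, which returns zero when $p=0$. Every moment of its output and running time is bounded uniformly over $G\in\mathcal G$ and over $p$ in any compact subset of $(0,1)$.*

*Proof.* Begin with $2m$ tosses, and return zero unless they are $m$ heads followed by $m$ tails. Dividing $G$ by $c\{p(1-p)\}^m$, we are reduced to the case $G\ge1$.

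Take a smooth partition of unity $(\psi_j)_{j\ge1}$ on $(0,1)$, with $\psi_j$ supported in a compact interval $I_j\subset(0,1)$. Choose it together with open intervals $J_j\supset I_j$ such that each compact subset of $(0,1)$ meets only finitely many $J_j$. Let $w_{j,L}(p)=\mathbb P(S_L/L\in J_j)$.

On $I_j$, the function $1-w_{j,L}$ is a sum of binomial probabilities whose total is exponentially small in $L$. The $a$th derivative of each term is at most $O(L^a)$ times that term. Hence $w_{j,L}\to1$ in $C^\infty(I_j)$. For some $L_j^0$, Lemma 3.2 therefore applies to the family

$$
\{\psi_j(G-1)/w_{j,L}:\ G\in\mathcal G,\ L\ge L_j^0\}.
$$

Fix an integer $L_j\ge\max(L_j^0,j^2)$ that exceeds the constants $C$ and $C_q$, for $q=j$, of this family. Put

$$
w_j=w_{j,L_j},\qquad\varepsilon_j=e^{-\sqrt{L_j}},\qquad H_j=\varepsilon_j+\psi_j(G-1)/w_j .
$$

Since $\sum\varepsilon_j<1$, we can select at most one index, taking $j$ with probability $\varepsilon_j$. If $j$ is selected, toss $L_j$ times. If the frequency of heads lies in $J_j$, estimate $H_j$ by Lemma 3.2 with fresh tosses and return the result divided by $\varepsilon_j$. In all other cases return one. The mean is

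$$
1-\sum_j\varepsilon_jw_j+\sum_jw_jH_j=1+\sum_j\psi_j(G-1)=G .
$$

Fix $q\ge1$ and a compact set of values of $p$. By Hoeffding's inequality there is $\eta>0$ such that $w_j\le2e^{-\eta L_j}$ on this set for all large $j$. For such $j\ge q$, the contributions to the $q$th moments of the output and the running time are at most

$$
w_j\,(L_j/\varepsilon_j)^q\qquad\text{and}\qquad2^q\varepsilon_j\big\{L_j^q+w_j\,(L_j/\varepsilon_j^2)^q\big\}.
$$

Both are $O(1/L_j)=O(j^{-2})$. Lemma 3.2 bounds the finitely many remaining terms. ∎

**Definition 3.1.** A function $g\in C^\infty(0,\infty)$ is *nondegenerate* if $g(x)\ge c\,(xe^{-x})^m$ on $(0,\infty)$ for some $c>0$ and some integer $m\ge1$.

This is a half-line analogue of the polynomial lower bound of Keane and O'Brien (1994). Integration shows that if $g\ge0$ and $g'$ is nondegenerate, then so is $g$.

**Lemma 3.4.** *Let $g$ be nondegenerate. For each $t\ge1$ there is an algorithm whose output $W_g(t)$ has mean $g(\lambda_t)$ if $\lambda>0$, and is zero if $\lambda=0$. It reads $K_g(t)$ blocks of $\lceil2t\rceil$ inputs. For each compact $S\subset(0,\infty)$, every moment of $W_g(t)$ and $K_g(t)$ is bounded uniformly over the pairs $(\pi,t)$ with $\lambda_t\in S$.*

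*Proof.* Put $b=\lceil2t\rceil$, and mark each input $X_i$ independently with probability $(X_i\wedge t)/b$. Call a block of $b$ inputs a head if it contains a mark. This is a coin with bias $p=1-(1-\lambda_t/b)^b$. Equivalently, $\lambda_t=\chi_b(p)$, where

$$
\chi_b(p)=\int_0^p(1-y)^{1/b-1}\,dy\in[\,p,\,-\log(1-p)\,].
$$

It follows that $\chi_be^{-\chi_b}\ge p(1-p)$. The derivatives of $\chi_b$ are bounded on compact sets uniformly in $b$. So Lemma 3.3 applies to $\{g\circ\chi_b:b\ge2\}$.

Since $\lambda_t/b\le1/2$, we have $1-e^{-\lambda_t}\le p\le1-e^{-2\lambda_t}$. Thus $p$ stays in a compact subset of $(0,1)$ when $\lambda_t\in S$. ∎

### 3.3. Case where the inputs are unbounded

Truncating at level $t$ costs $O(t)$ inputs. The following randomized Taylor formula removes the truncation bias. Its level is controlled by the *minimum* of $k$ inputs, and this minimum has $k$ times as many moments as one input.

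**Lemma 3.5.** *Let $f$ be smooth, $k\ge1$, $t_0\ge1$ and $\lambda>0$. With independent uniform variables $U_i$, put*

$$
Z_i=(X_i-t_0)_+,\qquad T=t_0+\min_{i\le k}U_iZ_i .
$$

*Then*

$$
f(\lambda)=\sum_{j=0}^{k-1}\frac{(\mathbb EZ_1)^j}{j!}f^{(j)}(\lambda_{t_0})+\frac1{k!}\,\mathbb E\big[Z_1\cdots Z_k\,f^{(k)}(\lambda_T)\big].\tag{3.3}
$$

*Proof.* For $t\ge t_0$,

$$
\mathbb E\big[Z_i1_{U_iZ_i>t-t_0}\big]=\mathbb E(X_i-t)_+=\lambda-\lambda_t .
$$

By independence, $\mathbb E[Z_1\cdots Z_k1_{T>t}]=(\lambda-\lambda_t)^k$. At $t=t_0$ this is the total mass $\mathbb E[Z_1\cdots Z_k]$. The map $t\mapsto\lambda_t$ is nondecreasing and absolutely continuous. Substituting $y=\lambda_t$ shows that the last term of (3.3) equals

$$
\frac1{(k-1)!}\int_{\lambda_{t_0}}^\lambda f^{(k)}(y)(\lambda-y)^{k-1}\,dy .
$$

Since $\mathbb EZ_1=\lambda-\lambda_{t_0}$, identity (3.3) is Taylor's formula with integral remainder. ∎

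**Theorem 3.1.** *Let $f$ be smooth with $\kappa(f)\ge k\ge1$, and let $f^{(k)}$ be nondegenerate. There is a single $f$-factory such that, for every $r\ge1$ and every $\pi\in\mathcal M_r$,*

$$
\mathbb E_\pi Y^r<\infty\qquad\text{and}\qquad\mathbb E_\pi\tau^{rk}<\infty .
$$

*Proof.* We may assume $f(0)=0$, since a nonnegative constant can be added to the output. The functions $f,f',\dots,f^{(k)}$ are all nondegenerate. Read $k$ inputs, form $Z_i$ and $T$ with $t_0=1$, and return

$$
Y=\sum_{j=0}^{k-1}\frac{Z_1\cdots Z_j}{j!}\,W_{f^{(j)}}(1)+\frac{Z_1\cdots Z_k}{k!}\,W_{f^{(k)}}(T).
$$

Each $W$ is computed by Lemma 3.4 from fresh inputs. If $\lambda=0$, the algorithm returns zero after a bounded number of inputs. Otherwise it is unbiased by (3.3).

Let $\lambda>0$. For every $t\ge1$, the number $\lambda_t$ lies in the compact set $[\lambda_1,\lambda]\subset(0,\infty)$. The bounds of Lemma 3.4 therefore hold conditionally on $Z_1,\dots,Z_k,T$, with constants that do not depend on these variables. Hence $\mathbb EY^r\le C\sum_{j\le k}(\mathbb EX^r)^j$. Since $T\le1+X_i$ for every $i\le k$,

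$$
\mathbb E\tau^{rk}\le C\,\mathbb ET^{rk}\le C\,\mathbb E\prod_{i=1}^k(1+X_i)^r<\infty .\qquad∎
$$

The two bounds meet exactly, endpoint included.

**Theorem 3.2.** *Let $f$ be smooth with $1\le\kappa=\kappa(f)<\infty$, and let $f^{(\kappa)}$ be nondegenerate. Let $r>1$ and $p>0$. There is an $f$-factory on $\mathcal M_r$ with*

$$
\mathbb E_\pi Y^r<\infty\quad\text{and}\quad\mathbb E_\pi\tau^p<\infty\qquad\text{for all }\pi\in\mathcal M_r
$$

*if and only if $p\le r\kappa$.*

*Proof.* Sufficiency is Theorem 3.1. For necessity, Hölder's inequality gives $\mathbb E_\pi[Y\tau^{p(r-1)/r}]<\infty$ on $\mathcal M_r$. If $p>r\kappa$, the exponent exceeds $\kappa(r-1)$. Theorem 2.1 then gives $f^{(\kappa+1)}\ge0$, contrary to the definition of $\kappa$. ∎

For square integrable inputs and output, the largest attainable moment of $\tau$ is as follows.

| $f(x)$ | Largest $p$ |
|---|---|
| $\sqrt x$, $\ \log(1+x)$, $\ x/(1+x)$, $\ 1-e^{-x}$ | $2$ |
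| $x-\log(1+x)$ | $4$ |
| $x^\beta$, with $\beta>0$ not an integer | $2\lceil\beta\rceil$ |

These limits are caused by the sign constraint. For $1-e^{-x}$, formula (2.2) gives a signed unbiased estimator with finite variance and a geometric running time.

### 3.4. Case of a large budget

With $n$ inputs of variance $\sigma^2$, the plug-in estimator $f(\bar X_n)$ has asymptotic variance $f'(\lambda)^2\sigma^2/n$. This is also the sequential Cramér–Rao bound of Wolfowitz (1947) for regular unbiased estimators of either sign. It can be attained under the sign constraint, with only two moments of the inputs.

**Theorem 3.3.** *Let $f$ be smooth with $f'$ nondegenerate. There is a sequence of $f$-factories $(Y_n,\tau_n)$ such that, for every $\pi\in\mathcal M_2$ with mean $\lambda>0$ and variance $\sigma^2$,*

$$
\frac{\mathbb E_\pi\tau_n}n\to1\qquad\text{and}\qquad n\operatorname{Var}_\pi(Y_n)\to f'(\lambda)^2\sigma^2 .
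$$

*Proof.* Again assume $f(0)=0$. Put $t=1+\log n$, $L=\lceil n^{1/4}\rceil$ and $d=\lceil2t\rceil L$. It suffices to treat $n$ large enough that $d\le n$. Write $W=W_f(t)$ and $K=K_f(t)$. We take $Y_n=A_n+R_n+V_n$, with three nonnegative terms.

- Let $h(X_1,\dots,X_d)$ be the average of $W1_{K\le L}$ over the auxiliary randomness. It is a bounded function, since it mixes the finite conditional means given the $2^L$ possible sequences of tosses. The term $A_n$ is the U-statistic that averages $h$ over all ordered $d$-tuples of distinct indices among the first $n$ inputs.
- The term $R_n$ is a copy of $W1_{K>L}$ computed from fresh inputs.
- For each $i\le n$ with $X_i>t$, draw $T_i$ uniformly on $[t,X_i]$ and compute $W_i=W_{f'}(T_i)$ from fresh inputs. Put $V_n=n^{-1}\sum_{i\le n:\,X_i>t}(X_i-t)W_i$.

If $\lambda=0$, then $Y_n=0$. Otherwise $\mathbb E(A_n+R_n)=f(\lambda_t)$, and Lemma 3.5 with $k=1$ and $t_0=t$ gives $\mathbb EV_n=f(\lambda)-f(\lambda_t)$. So $Y_n$ defines an $f$-factory.

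Now fix $\pi\in\mathcal M_2$ with $\lambda>0$. Lemma 3.4 gives

$$
n\le\mathbb E\tau_n\le n+Ct+Cn\,\mathbb E[X1_{X>t}]=n+o(n).
$$

Since $V_n$ is an average of $n$ i.i.d. terms, $n\operatorname{Var}(V_n)\le C\,\mathbb E(X-t)_+^2\to0$. Since all moments of $W$ and $K$ are bounded, $\mathbb ER_n^2=O(n^{-a})$ for every $a$. It remains to find the variance of $A_n$.

Let $\sigma_j^2$ be the variance of the $j$th canonical component of the symmetrized kernel. The decomposition of Hoeffding (1948) gives

$$
\operatorname{Var}(A_n)=\sum_{j=1}^d\frac{\binom dj^2}{\binom nj}\sigma_j^2,\qquad\sum_{j=1}^d\binom dj\sigma_j^2\le\mathbb EW^2 .
$$

As $\binom dj/\binom nj\le(d/n)^j$, the terms with $j\ge2$ add up to $O(d^2/n^2)=o(1/n)$. The first term is $\operatorname{Var}(\ell(X))/n$, where

$$
\ell(x)=\sum_{i\le d}\{\mathbb E[h\mid X_i=x]-\mathbb Eh\}.
$$

Under every input law, $\mathbb Eh$ is a polynomial of degree at most $L$ in the bias of the coin. Thus $\mathbb Eh=Q_n(\lambda_t)$ for a polynomial $Q_n$ of degree at most $d$ that does not depend on the law. Differentiating this identity along $(1-s)\pi+s\delta_x$ at $s=0$ gives

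$$
\ell(x)=Q_n'(\lambda_t)\,(x\wedge t-\lambda_t).
$$

Let $S=[\lambda/2,2\lambda]$, and let $\|\cdot\|_S$ be the supremum norm on $S$. For large $n$ we have $S\subset(0,t]$. Lemma 3.4, applied to constant inputs in $S$, shows that $\Delta_n=f-Q_n$ satisfies $\|\Delta_n\|_S=O(n^{-a})$ for every $a$. Markov's inequality on $S$ gives $\|\Delta_n''\|_S=O(d^4)=O(n^2)$. A difference quotient with step $n^{-3}$ then yields

$$
\|\Delta_n'\|_S\le2n^3\|\Delta_n\|_S+n^{-3}\|\Delta_n''\|_S\to0 .
$$

Hence $Q_n'(\lambda_t)\to f'(\lambda)$. Since $\operatorname{Var}(X\wedge t)\to\sigma^2$, we obtain $n\operatorname{Var}(A_n)\to f'(\lambda)^2\sigma^2$. The triangle inequality in $L^2$ gives the same limit for $Y_n$. ∎

## 4. Discussion

### 4.1. Summary of the results

On a half-line, the necessary condition of Jacob and Thiery (2015), that $f$ be nondecreasing, is close to sufficient for efficient exact inference. For smooth $f$, one nondegenerate derivative gives an output and a running time that both have finite variance. It also gives the efficiency of the plug-in estimator as the budget grows.

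The sign constraint is paid for in the tail of the running time, and the first derivative that takes a negative value determines which moments survive. The conjectured class $\mathcal F$ consists of the functions for which no moment is lost. It also consists of the functions that can be estimated when the law of the inputs may change from one call to the next.

### 4.2. Scope and remaining questions

Cost is measured here by the number of inputs, which is appropriate when each input is an expensive simulation. Estimator (3.1) needs almost no other computation. The general constructions, particularly the U-statistic of Section 3.4, are not designed to economize arithmetic.

Theorem 3.2 concerns algorithms that work for every law in $\mathcal M_r$. It does not rule out lighter tails for a particular law, or when a bound on the moments is known. Its necessity part holds without nondegeneracy. We have not determined whether $p=r\kappa$ is attainable when $f^{(\kappa)}$ has zeros or decays too quickly.
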